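\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\emb}{\operatorname{Emb}}
\newcommand{\sbn}{\operatorname{sb}}
\newcommand{\sbp}{\overline{\operatorname{sb}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Signed distances and symmetrized\\ motion planning in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez characterized the symmetrized topological complexity of $\RP^m$ in terms of symmetric bi-skew maps, and computed it when $m$ is a power of two. We give elementary proofs of both theorems. The first follows from one lemma, which describes the domains of symmetric motion rules as the non-vanishing sets of certain real functions. The required behavior on the diagonal is automatic, so no comparison with monoidal topological complexity is needed. For the second, a mod~2 count of the factorizations of a polynomial replaces the cohomology of symmetric squares.
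\end{abstract}

\section{Introduction}
A \emph{motion rule} on an open set $U\subseteq X\times X$ assigns to each $(p,q)\in U$ a path $s(p,q)\colon[0,1]\to X$ from $p$ to $q$, depending continuously on $(p,q)$. Farber's topological complexity~\cite{Far} measures how many rules are needed to serve all pairs. We are concerned with rules whose return trip retraces the outward one. Call $U$ a \emph{symmetric domain} if it is invariant under the switch $(p,q)\mapsto(q,p)$ and carries a rule with
\[
s(q,p)(t)=s(p,q)(1-t).
\]
Two invariants count such domains. The first is due to Farber and Grant~\cite{FG}, and the second to Basabe, Gonz\'alez, Rudyak and Tamaki~\cite{BGRT}. We normalize them as in~\cite{Gon}, and write $\Delta_X$ for the diagonal of $X\times X$.

\begin{definition}
$\TC^S(X)$ is the least $n$ such that $X\times X-\Delta_X$ is a union of $n$ symmetric domains. $\TC^\Sigma(X)$ is the least $n\geq1$ such that $X\times X$ is a union of $n+1$ symmetric domains.
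\end{definition}

For real projective spaces, motion planning is governed by maps on products of spheres, as Farber, Tabachnikov and Yuzvinsky showed in~\cite{FTY}. A continuous map $b\colon S^m\times S^m\to\R^k$ is \emph{symmetric bi-skew} if
\[
b(y,x)=b(x,y)\qquad\text{and}\qquad b(-x,y)=-b(x,y)=b(x,-y).
\]
The work of Hopf~\cite{Hopf} and of Berrick, Feder and Gitler~\cite{BFG} ties these maps to $\emb(\RP^m)$, the least dimension of a Euclidean space in which $\RP^m$ embeds.\footnote{Embeddings may be taken to be smooth or topological. The proofs below apply to both.}

\begin{definition}
$\sbn(m)$ is the least $n\geq1$ admitting a symmetric bi-skew map $b\colon S^m\times S^m\to S^n$. The number $\sbp(m)$ is defined likewise, with the further requirement that $b(\Delta_{S^m})$ miss some linear hyperplane of $\R^{n+1}$.
\end{definition}

Our purpose is to simplify the proofs of the two main results of Gonz\'alez~\cite[Theorems~1.4 and~1.5]{Gon}.

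\begin{theorem}[Gonz\'alez]\label{main}
For every $m\geq1$,
\[
\sbn(m)\leq\sbp(m)=\TC^\Sigma(\RP^m)\leq\TC^S(\RP^m)\leq\emb(\RP^m).
\]
\end{theorem}

\begin{theorem}[Gonz\'alez]\label{powers}
If $m=2^e$ with $e\geq1$, the five numbers in Theorem~\ref{main} all equal $2^{e+1}$.
\end{theorem}

The delicate point in Theorem~\ref{main} is the condition on the diagonal. In~\cite{Gon} it is secured by Grant's theorem that a symmetrized motion planner can be replaced by a monoidal one, whose rules are constant paths on the diagonal~\cite[Theorem~5.2]{Gra}. That theorem rests on equivariant fibrations, cofibrations and fiberwise joins. The new planner is then fed into Schwarz's join construction.

We leave the planner as it is. A symmetric rule sends $(p,p)$ to a loop that goes out and comes back along the same track, and such a loop lifts to a closed loop in $S^m$. This gives each rule a sign which is positive on the diagonal. The resulting Lemma~\ref{key} yields the whole of Theorem~\ref{main}, including the last two inequalities, which~\cite{Gon} takes from earlier papers. The only topological input is the lifting of paths and homotopies through $S^m\to\RP^m$.

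\medskip
Theorem~\ref{powers} is proved in~\cite{Gon} from Nakaoka's description~\cite{Nak} of the cohomology ring of a symmetric square. We use instead that a polynomial with $2m$ distinct real roots splits into two factors of degree $m$ in $\frac12\binom{2m}{m}$ ways, up to order and scalars. This number is odd when $m=2^e$.

\begin{remark}
Several ingredients come from earlier work. Passing from a path to the ends of its lift, and from a bi-skew function to a rotation of lines, are the two constructions of~\cite{FTY}; both are used in~\cite{Gon}. Away from the diagonal, Lemma~\ref{key} is essentially in Gonz\'alez and Landweber~\cite[Section~2]{GL}, where one also finds the chord formula~(\ref{chord}). The substitution $(x+y,x-y)$ in~(\ref{difference}) comes from~\cite{BFG}, by way of~\cite{GL}. That reversible loops retrace themselves is noted in~\cite[Example~2.6]{Gra} and underlies Grant's theorem. Our point is that, for $\RP^m$, this observation can be used in place of the theorem.

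Section~\ref{parity} adapts B\'ar\'any's proof of the Borsuk--Ulam theorem~\cite{Bar} (see Musin~\cite{Mus} for general free actions) to an action that is not free. Products of linear forms, and the divisibility of $\binom{2m}{m}$ by~$4$, have been used for the bilinear analogue of the problem in phase retrieval~\cite{BCE,Edi}.
\end{remark}

\section{Motion rules and signed distances}
Write $[v]\in\RP^m$ for the line spanned by a nonzero vector $v$. Call a function $f\colon S^m\times S^m\to\R$ \emph{admissible} if it is symmetric bi-skew and $f(x,x)\geq0$ for all $x$. It determines the switch-invariant open set
\[
U_f=\{([x],[y])\colon f(x,y)\neq0\}\subseteq\RP^m\times\RP^m.
\]

\begin{lemma}\label{key}
The symmetric domains of $\RP^m$ are exactly the sets $U_f$ with $f$ admissible.
\end{lemma}

\begin{proof}
Let $f$ be admissible. Represent a point of $U_f$ by unit vectors $x,y$ with $f(x,y)>0$, and set
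\begin{equation}\label{chord}
s([x],[y])(t)=[(1-t)x+ty].
\end{equation}
The vector on the right is nonzero, because $f(x,-x)\leq0$ excludes $y=-x$. The only other choice of representatives is $(-x,-y)$, which gives the same path. As the choice can be made continuously near any point of $U_f$, the rule $s$ is continuous. It is symmetric because $f(y,x)=f(x,y)$.

Conversely, let $s$ be a symmetric rule on $U$. For $([x],[y])\in U$, let $\gamma$ be the lift of $s([x],[y])$ to $S^m$ that starts at $x$, and define $\varepsilon(x,y)=\pm1$ by
\[
\gamma(1)=\varepsilon(x,y)\,y.
\]
The function $\varepsilon$ is continuous, by homotopy lifting, and changes sign when $x$ or $y$ does. It is symmetric, since $\varepsilon(x,y)\gamma(1-t)$ lifts $s([y],[x])$ and runs from $y$ to $\varepsilon(x,y)x$. When $y=x$, the paths $\gamma(t)$ and $\gamma(1-t)$ both lift $s([x],[x])$, and they agree at $t=\frac12$. So they coincide, and $\varepsilon(x,x)=1$.

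Give $\RP^m\times\RP^m$ a switch-invariant metric, and let $d(x,y)$ be the distance from $([x],[y])$ to the complement of $U$ (take $d=1$ if the complement is empty). Put $f=\varepsilon d$ over $U$ and $f=0$ elsewhere. Then $f$ is continuous, since $|f|=d$ tends to zero at the boundary of $U$. It is admissible, and $U_f=U$.
\end{proof}

\section{$\TC^S$, $\TC^\Sigma$ and admissible functions}
The inequality $\sbn(m)\leq\sbp(m)$ holds by definition. We obtain the rest of Theorem~\ref{main} from Lemma~\ref{key}.

\begin{proof}[Proof of the equality $\sbp(m)=\TC^\Sigma(\RP^m)$]
Suppose that $n+1$ symmetric domains cover $\RP^m\times\RP^m$. Write them as $U_{f_0},\ldots,U_{f_n}$ with each $f_i$ admissible. Then $f=(f_0,\ldots,f_n)$ has no zero, and $f/|f|$ is a symmetric bi-skew map to $S^n$. On the diagonal its coordinates are non-negative and not all zero, so there it misses the hyperplane $z_0+\cdots+z_n=0$.

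Conversely, let $b\colon S^m\times S^m\to S^n$ be symmetric bi-skew, with $b(\Delta_{S^m})$ missing a linear hyperplane. Since $b(\Delta_{S^m})$ is connected and compact, the linear forms that are positive on it make up a non-empty open subset of $(\R^{n+1})^*$. This subset contains a basis $\lambda_0,\ldots,\lambda_n$. The functions $\lambda_i\circ b$ are admissible and have no common zero, so their $n+1$ domains cover $\RP^m\times\RP^m$.
\end{proof}

\begin{proof}[Proof of the inequality $\TC^\Sigma(\RP^m)\leq\TC^S(\RP^m)$]
The inner product $\langle x,y\rangle$ is admissible, and its domain contains $\Delta_{\RP^m}$. Add this domain to any $n$ symmetric domains that cover the complement of $\Delta_{\RP^m}$.
\end{proof}

\begin{proof}[Proof of the inequality $\TC^S(\RP^m)\leq\emb(\RP^m)$]
Given a continuous injection $j\colon\RP^m\to\R^n$, set
\begin{equation}\label{difference}
f(x,y)=|x+y|\,|x-y|\,\bigl(j([x+y])-j([x-y])\bigr)
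\end{equation}
for $y\neq\pm x$, and $f(x,\pm x)=0$. This map is continuous because $j$ is bounded. For $y\neq\pm x$ the lines $[x+y]$ and $[x-y]$ are orthogonal, so $f(x,y)\neq0$. Switching $x$ and $y$ preserves each of the two lines, while negating $x$ or $y$ exchanges them. Hence the $n$ coordinates of $f$ are admissible, and the union of their domains is the complement of $\Delta_{\RP^m}$.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\section{Products of polynomials and $\sbn(2^e)$}\label{parity}
In this section $\R^{m+1}$ is the space of real polynomials of degree at most $m$, with the Euclidean norm on coefficients. We state a Borsuk--Ulam theorem, deduce Theorem~\ref{powers} from it, and then give its proof.

\begin{proposition}\label{BU}
If $m\geq2$ and $\frac12\binom{2m}{m}$ is odd, then every symmetric bi-skew map $b\colon S^m\times S^m\to\R^{2m}$ has a zero.
\end{proposition}

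\begin{proof}[Proof of Theorem~\ref{powers}]
For $m=2^e$ we have, modulo~2,
\[
(1+z)^{2m-1}=\frac{1+z^{2m}}{1+z}=1+z+\cdots+z^{2m-1}.
\]
Thus $\frac12\binom{2m}{m}=\binom{2m-1}{m}$ is odd, and Proposition~\ref{BU} gives $\sbn(m)\geq2m$.

For the other end of the chain we recall Hopf's embedding~\cite{Hopf}. The map $\RP^m\to S^{2m}$, $[x]\mapsto x^2/|x^2|$, is injective, since a polynomial is determined up to sign by its square. It is an immersion, since $2xu\in\R x^2$ forces $u\in\R x$. It misses the constant polynomial $-1$, so $\emb(\RP^m)\leq2m$. Now apply Theorem~\ref{main}.
\end{proof}

We need three standard facts, all found in~\cite[Chapter~2]{GP}.
\begin{enumerate}
\item[(a)] Let $\mathcal A$ and $N$ be manifolds without boundary. If $F\colon\mathcal A\times N\to\R^k$ is a submersion, then $0$ is a regular value of $F(A,\cdot)$ for almost every $A\in\mathcal A$.
\item[(b)] If $0$ is a regular value of a smooth map $N\to\R^k$ and of its restriction to $\partial N$, then the zero set $Z$ is a manifold of codimension $k$, with $\partial Z=Z\cap\partial N$.
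\item[(c)] A compact $1$-manifold has an even number of boundary points.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{BU}]
Let $G$ be the group of the eight maps sending $(x,y)$ to $(\pm x,\pm y)$ or $(\pm y,\pm x)$, and let $\chi\colon G\to\{\pm1\}$ be the product of the two signs. A map $b$ is symmetric bi-skew precisely when $b\circ\sigma=\chi(\sigma)b$ for all $\sigma\in G$. Suppose that $b$ has no zero. We may assume $b$ is smooth, after replacing it by $\frac18\sum_\sigma\chi(\sigma)\,b'\circ\sigma$ for a close smooth approximation $b'$.

We compare $b$ with the symmetric bi-skew map
\[
g(x,y)=\bigl(x(1)y(1),\;x(2)y(2),\;\ldots,\;x(2m)y(2m)\bigr).
\]
Each of $x,y\in S^m$ has at most $m$ roots. So $g(x,y)=0$ exactly when $m$ of the numbers $1,\ldots,2m$ are the roots of $x$ and the other $m$ are the roots of $y$. These roots determine $x$ and $y$ up to signs, so $g$ has $4\binom{2m}{m}$ zeros. The zeros are regular. Indeed, a tangent vector $(u,v)$ in the kernel of $dg$ satisfies $u(i)y(i)+x(i)v(i)=0$ for $1\leq i\leq2m$. Then $u$ vanishes at the roots of $x$, so it is a multiple of $x$. As $u\perp x$, we get $u=0$, and likewise $v=0$.

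For a symmetric bilinear map $A\colon\R^{m+1}\times\R^{m+1}\to\R^{2m}$, consider the homotopy through symmetric bi-skew maps
\[
H(x,y,t)=(1-t)\,g(x,y)+t\,b(x,y)+t(1-t)\,A(x,y).
\]
For fixed $x,y\in S^m$ the linear map $A\mapsto A(x,y)$ is onto: take $A(u,v)=u(c)v(c)\,w$, where $w\in\R^{2m}$ is arbitrary and $c\in\R$ is not a root of $xy$. By~(a), we can choose $A$ so that $0$ is a regular value of $H$ on $0<t<1$. At the ends, $g$ has regular zeros and $b$ has none. By~(b), the $G$-invariant set $Z=H^{-1}(0)$ is a compact $1$-manifold with $4\binom{2m}{m}$ boundary points.

The action of $G$ on $Z$ is free. A non-trivial element of $G$ can only fix points with $y=\pm x$, so otherwise $Z$ would contain a point $(x,x,t)$. There the symmetry of $H$ forces $dH$ to kill $(v,-v,0)$ for every $v\perp x$. These vectors form a space of dimension $m\geq2$, whereas the kernel of $dH$ along $Z$ is one-dimensional.

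Therefore $Z/G$ is a compact $1$-manifold with $\frac12\binom{2m}{m}$ boundary points. This number is odd, contradicting~(c).
\end{proof}

The hypothesis $m\geq2$ is needed, since complex multiplication gives $\sbn(1)=1$. For $m=1$, Theorem~\ref{main} still determines $\TC^\Sigma$, whose value was found by Davis~\cite{Dav} and Grant~\cite{Gra} and reproved in~\cite{Gon}.

\begin{corollary}
$\TC^\Sigma(S^1)=2$.
\end{corollary}

\begin{proof}
A symmetric bi-skew map $S^1\times S^1\to S^1$ is odd in each variable, so it has the same odd degree $k$ in both. Its restriction to the diagonal has degree $2k\neq0$, and is therefore onto. Hence $2\leq\sbp(1)=\TC^\Sigma(\RP^1)\leq\emb(\RP^1)=2$.
\end{proof}

\end{document}
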